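# Randomized Rounding is Optimal for Spatially Coupled Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the search for optimal states of the Ising mixed $p$-spin glass. For many of these models all known efficient algorithms stop short of the optimum. Spatial coupling is known to close such gaps in decoding. We prove that it closes them in optimization as well. On a spatially coupled spin glass, a successive encoder based on randomized rounding attains the Parisi value at every temperature, whatever the pattern of replica symmetry breaking. For convex mixtures this is optimal. The proof is non-asymptotic. It further shows that, in the ordinary uncoupled model with a convex mixture, the free energy and the ground state energy converge at a polynomial rate.

## I. Introduction

Maximizing a random polynomial over the hypercube is a basic model of hard optimization. Fix a nonzero *mixture* $\xi(s)=\sum_{p=2}^{p_0}c_p^2s^p$ and a field $h\in\mathbb R$. With i.i.d. standard Gaussian coefficients $g$, let
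$$G_n(x)=\sum_{p}c_p\,n^{(1-p)/2}\sum_{i_1,\dots,i_p}g_{i_1\dots i_p}x_{i_1}\cdots x_{i_p},$$
so that $\mathbb E\,G_n(x)G_n(x')=n\xi(x\cdot x'/n)$. The free energy and the ground state energy are
$$F_n=\frac1n\mathbb E\log\sum_{\sigma\in\{\pm1\}^n}e^{G_n(\sigma)+h\sum_i\sigma_i},\qquad E_n=\frac1n\mathbb E\max_\sigma\Big(G_n(\sigma)+h\sum_i\sigma_i\Big).$$
The temperature is absorbed in $\xi$ and $h$. Parisi [1] predicted the limit $\mathcal P_*$ of $F_n$. Guerra [2] proved the upper bound, and Talagrand [3] and Panchenko [4] completed the proof.

Finding good states is a different matter. Subag [5], Montanari [6], and El Alaoui, Montanari and Sellke [7] gave algorithms that move by orthogonal increments. They reach the optimum when the model has no overlap gap. In general they stop at a lower threshold, and Huang and Sellke [8] showed for even mixtures that no Lipschitz algorithm passes it. For pure models with even $p\ge4$, low-degree algorithms provably miss the optimum [9]. See [10] for a survey.

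In decoding, the analogous gap is removed by *spatial coupling*: copies of the system are placed along a chain, and neighboring copies interact. Message passing then performs as well as optimal decoding [11]–[14].

It is natural to ask whether coupling also makes optimization easy. Hassani, Macris and Urbanke [15] raised this question for random constraint satisfaction. They showed that coupling preserves the satisfiability threshold, and found that the survey propagation threshold moves up to it. In [16], unit clause propagation was analyzed on coupled formulas. It gains from coupling but stays far from the threshold for long clauses. In [17], decimation on coupled generator-matrix codes was seen to approach the optimal distortion, on the evidence of simulations and the cavity method. To our knowledge, no efficient algorithm has been proved to reach the optimum of a coupled model with an overlap gap. The proofs for decoding do not apply, because there is no transmitted word to recover.

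Korada and Urbanke [18] overcame this last difficulty for polar codes. Their source word has the same law as the output of a *test channel*. Their encoder draws the bits one after another from the posterior of that channel. It thereby reproduces the joint law of the channel, under which the distortion is easy to compute.

We answer the question for mean-field spin glasses with an encoder that can be described in similar terms. The local field of a spin plays the role of the source, and the test channel maps a spin to a Brownian path. More precisely, we show that on a coupled chain a successive encoder comes arbitrarily close to $\mathcal P_*$, with a number of gradient evaluations that does not depend on the number of spins per position. For convex $\xi$ we deduce that $F_n$ is within $O(n^{-1/9})$ of its limit, and $E_n$ within $O(n^{-1/15})$ of its limit.

## II. Introduction to Coupled Spin Glasses

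Place $N$ spins at each position $z\in\mathbb Z_L$, and let $M=LN$. Fix a width $1\le w\le L$. *Window* $j$ consists of the positions $j,\dots,j+w-1$. For $x\in\mathbb R^M$, let $x_z$ and $x_{[j]}$ denote its restrictions to position $z$ and to window $j$. Put $\langle x,x'\rangle_j=x_{[j]}\cdot x'_{[j]}/(wN)$. The coupled Hamiltonian is
$$H(x)=\frac1{\sqrt w}\sum_{j\in\mathbb Z_L}G^{(j)}_{wN}(x_{[j]}),$$
where the $G^{(j)}_{wN}$ are independent copies of $G_{wN}$. Hence
$$\mathbb E\,H(x)H(x')=N\sum_j\xi(\langle x,x'\rangle_j).\tag{1}$$
Write $\mathcal E(\sigma)=H(\sigma)+h\sum_i\sigma_i$. Let $F^c$ and $E^c$ be the free energy and the ground state energy per spin of this model.

The *value* of a randomized algorithm with output $\sigma$ is
$$\mathcal V=\frac1M\big(\mathbb E\,\mathcal E(\sigma)+\mathrm{Ent}(\sigma\mid H)\big),$$
where $\mathrm{Ent}$ is Shannon entropy in nats. If $Q_H$ is the law of the output given $H$, and $\pi_H\propto e^{\mathcal E}$ is the Gibbs measure, then
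$$F^c-\mathcal V=\tfrac1M\,\mathbb E\,D(Q_H\|\pi_H)\ge0.\tag{2}$$

We write Parisi's functional in the time variable $t=\xi'(s)$. Let $T=\xi'(1)$ and let $\zeta:[0,T]\to[0,1]$ be the inverse of $\xi'$. For a nondecreasing step function $\mu:[0,T]\to[0,1]$, let $\Phi$ solve
$$\partial_t\Phi+\tfrac12\big(\Phi_{xx}+\mu\,\Phi_x^2\big)=0,\qquad \Phi(T,x)=\log(2\cosh x).\tag{3}$$
Then
$$\mathcal P(\mu)=\Phi(0,h)-\frac12\int_0^T\mu\zeta\,dt,\qquad \mathcal P_*=\inf_\mu\mathcal P(\mu).$$
We use Guerra's bound [2], [19, Ch. 14]: *if $\xi$ is convex on $[-1,1]$, then $F_n\le\mathcal P_*$ for every $n$.* All even mixtures are convex. We do not use the matching lower bound of [3], [4].

### A. Test Channels and Randomized Rounding

Let $B$ be a standard Brownian motion on $[0,T]$. A *pure test channel* consists of a rounding time $\tau\in[0,T]$ and a mean $m\in[-1,1]$. The mean is a continuous function of the values of $B$ at finitely many times in $[0,\tau]$. The spin is obtained by randomized rounding:
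$$\sigma=\pm1\quad\text{with probability }\frac{1\pm m}2 .$$
A *test channel* is a finite mixture of pure ones. The component, called the *type*, is drawn independently of $B$.

At time $t$ we know the type, the path up to $t$, and also $\sigma$ if $\tau\le t$. Let $\alpha(t)$ be the posterior mean of $\sigma$ given this knowledge. It is a martingale, and it equals $\sigma$ from time $\tau$ on. The function
$$\varphi(t)=\mathbb E\,\alpha(t)^2$$
is nondecreasing and right-continuous. With $\eta(m)$ the entropy of the rounding, define the *value* and the *potential* of the channel by
$$V=\mathbb E\big[\sigma B(\tau)+h\sigma+\eta(m)\big],\qquad U(t)=\int_t^T(\varphi-\zeta).$$
Both are affine under mixing. Put $S=1+|h|+\sqrt T$. Then $|V|\le S$ and $\mathcal P_*\le\mathcal P(0)\le S$.

## III. Main Result

### A. Statement

**Theorem 1 (Randomized Rounding Achieves the Parisi Value).** *For every $\xi$ and $h$, all $L\ge w\ge1$ and all $N\ge1$, there is an algorithm that evaluates $\nabla H$ at most $2Lw$ times and has value $\mathcal V\ge\mathcal P_*-\mathsf e$, where*
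$$\mathsf e=C\Big(\frac{S^2}{w}+\frac{Sw}{L}+\frac{Sw^{5/2}}{\sqrt N}\Big)$$
*and $C$ depends only on $p_0$.*

**Theorem 2 (Optimality).** *Let $\xi$ be convex on $[-1,1]$, and let $E_\infty=\lim_nE_n$.*

*(i) We have $F_N\le F^c\le\mathcal P_*$ and $E_N\le E^c\le E_\infty$.*

*(ii) The algorithm of Theorem 1 satisfies $\mathbb E\,D(Q_H\|\pi_H)\le\mathsf eM$.*

*(iii) Run at inverse temperature $\sqrt w$, it finds $\sigma$ with*
$$\frac1M\mathbb E\,\mathcal E(\sigma)\ge E_\infty-C'\Big(\frac1{\sqrt w}+\frac wL+\frac{w^{5/2}}{\sqrt N}\Big),$$
*where $C'$ depends only on $\xi$ and $h$.*

We work with real arithmetic and Gaussian sampling. The algorithm also evaluates the posterior means of one test channel, which depends only on $\xi$, $h$ and $w$. For fixed $L$ and $w$, the running time is linear in the size of the input.

### B. Discussion

A spin that has read its field up to time $t$ has mean square $\varphi(t)$. Spins of mean square $q$ supply their neighbors with field up to time $\xi'(q)$. Without coupling, the recursion $q\leftarrow\varphi(\xi'(q))$ must keep moving. This forces $\varphi\ge\zeta$ *pointwise*, which is the constraint behind the threshold of [7].

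With coupling, a wave started at one place travels around the chain as soon as the *area* $U$ is positive. Parisi's order parameter is the Lagrange multiplier of this area constraint.

Several ingredients are borrowed. Orthogonal increments come from [5]–[7], and were used for multi-species spherical models in [20]. Lemma 4 is a version of the potential argument of [12], [13]. The diffusion in the Appendix is due to Auffinger and Chen [21], and Lemma 3 is close to Mourrat's martingale form of the Parisi formula [22]. Lemma 8 is the comparison of [23], used for finite-range models in [24]. Passing from a coupled system to an uncoupled one was proposed as a proof technique in [16], [25]. What is new is the identification of Parisi's constraint with the condition for wave propagation, and the encoder that exploits it.

## IV. The Proof

If $w\le7p_0$ or $N<2w$, then $\mathsf e\ge S$ for a suitable $C$, and uniformly random spins suffice. Assume otherwise and put
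$$\epsilon=\frac{7T}w,\qquad\delta=\frac{\epsilon}{12T}=\frac7{12w}.$$
Since $T\le p_0\xi(1)$, we have $\epsilon<\xi(1)=\int_0^T(1-\zeta)$. Define $T_*\in(0,T)$ by
$$\int_{T_*}^T(1-\zeta)=\epsilon.$$

**Lemma 3 (A Good Test Channel).** *There is a test channel with all rounding times at most $T_*$, with $V\ge\mathcal P_*-\epsilon$, and with $U(t)\ge\epsilon/3$ for all $t\le T_*$.*

The proof is in the Appendix.

### A. The Successive Encoder

*Channel:* Mix the channel of Lemma 3, with weight $1-\delta$, with the pure channel $\tau=T_*$, $m=0$. From now on $V$ and $\varphi$ refer to the mixture. Then
$$V\ge\mathcal P_*-\epsilon-2\delta S.\tag{4}$$
Moreover $\varphi\le1-\delta$ before $T_*$, and $\varphi(T_*)=1$.

Put $\ell_0=0$. Let $t_r$ be the first time at which $\varphi\ge\ell_{r-1}+\delta$, and let $\ell_r=\varphi(t_r)$. This ends with $t_J=T_*$ and $\ell_J=1$, where $J\le1/\delta<2w$. We call the $t_r$ *update times*.

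Let $\hat\varphi(t)=\ell_r$ if $t_r$ is the last update time not exceeding $t$, and $\hat\varphi(t)=0$ if there is none. Mixing and discretizing each lower $\varphi$ by at most $\delta$. Therefore
$$\int_t^T(\hat\varphi-\zeta)\ge\frac\epsilon3-2\delta T>\frac Tw\qquad\text{for }t\le T_*.\tag{5}$$

*Seed:* The positions $-w+1,\dots,0$ form the seed. Their spins use the channel $\tau=0$, $m=0$, with the single update time $0$. All other spins use the channel above.

*Schedule:* For a profile $q=(q_z)$, define
$$y_j(q)=\frac1w\sum_{z=j}^{j+w-1}q_z,\qquad A_z(q)=\frac1w\sum_{j=z-w+1}^{z}\xi'(y_j(q)).$$
Start from $q^0=0$, and write $y^k=y(q^k)$ and $A^k=A(q^k)$. For $k\ge1$, let $q^k_z=1$ in the seed and $q^k_z=\hat\varphi(A^{k-1}_z)$ elsewhere. These sequences are deterministic and nondecreasing in $k$. Let $K=2Lw$.

*Encoding:* Draw the type of every spin. Each spin $i$ builds a path $B_i$, starting from $B_i(0)=0$. Let $B_z$ be the vector of the paths at position $z$. Put $x^0=a^0=0$. For $k=1,\dots,K$, do the following at every position $z$.

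1. Let $t$ be the last update time not exceeding $A^{k-1}_z$. Round each spin with $\tau_i\le t$ that has not been rounded yet, and set $a^k_i=\alpha_i(t)$. If there is no such update time, set $a^k_i=0$. Put $D^k_z=a^k_z-a^{k-1}_z$.
2. Project $D^k_z$ onto the orthogonal complement of $\Delta^1_z,\dots,\Delta^{k-1}_z$. Rescale the result to squared length $N(q^k_z-q^{k-1}_z)$, and call it $\Delta^k_z$. If the projection vanishes, use any direction in that complement. Put $x^k_z=x^{k-1}_z+\Delta^k_z$.
3. Let $\Pi^k_z$ be the projection onto the orthogonal complement of $\Delta^1_z,\dots,\Delta^k_z$. Draw a fresh vector $Z\sim\mathcal N(0,(A^k_z-A^{k-1}_z)I)$ and set
$$B_z(A^k_z)-B_z(A^{k-1}_z)=\Pi^k_z\big(\nabla_zH(x^k)-\nabla_zH(x^{k-1})\big)+(I-\Pi^k_z)Z.\tag{6}$$
Obtain any intermediate values that are needed from fresh Brownian bridges.

Step 3 is performed after step 2 has been completed at all positions. At most $J<N$ of the vectors $\Delta^k_z$ at a position are nonzero, so step 2 is always possible. By construction,
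$$\langle x^k,x^l\rangle_j=y_j^{\min(k,l)}.\tag{7}$$

*Output:* The output is the vector $\sigma$ of rounded spins.

### B. Computation of the Average Value

We first check that every spin does get rounded.

**Lemma 4 (The Wave Passes).** *We have $q^K_z=1$ for all $z$.*

*Proof.* Each position rises at most $J$ times, and $LJ\le K$. So $q^K$ is a fixed point of the schedule. Extend it periodically to $\mathbb Z$. Define
$$\tilde q_z=1\quad(z\le0),\qquad \tilde q_z=\min_{1\le z'\le z}q^K_{z'}\quad(z\ge1).$$
This profile is nonincreasing, and it is eventually equal to $q_{\min}=\min_zq^K_z$. Write $y=y(\tilde q)$, $A=A(\tilde q)$ and $b_j=\xi'(y_j)$. Both $A_z$ and $b_j$ decrease from $T$ to $t_\infty=\xi'(q_{\min})$.

We claim that $\tilde q_z\ge\hat\varphi(A_z)$ for all $z$. This is clear for $z\le0$. For $z\ge1$, choose $1\le z'\le z$ with $\tilde q_z=q^K_{z'}$. We have $q^K\ge\tilde q$ at all positions greater than $-w$, and these include all positions on which $A_{z'}$ depends. Hence
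$$\tilde q_z\ge\hat\varphi(A_{z'}(q^K))\ge\hat\varphi(A_{z'})\ge\hat\varphi(A_z).$$

Now $A_z-A_{z+1}=\frac1w\sum_{j=z-w+1}^z(b_j-b_{j+1})$. Exchanging the order of summation gives
$$\sum_z\tilde q_z(A_z-A_{z+1})=\sum_jy_j(b_j-b_{j+1}).$$
By the claim and the monotonicity of $\hat\varphi$, the left side is at least $\int_{t_\infty}^T\hat\varphi$. Since $y_j=\zeta(b_j)$ and $y_j-y_{j+1}\le1/w$, the right side is at most $\int_{t_\infty}^T\zeta+T/w$.

By (5), this forces $t_\infty>T_*$. Therefore $q_{\min}\ge\hat\varphi(t_\infty)=1$. ∎

In particular $a^K=\sigma$. The next lemma shows that the "source" seen by a spin has exactly the law of the test channel output. Let $\Pi^k=\bigoplus_z\Pi_z^k$ and
$$\rho^k=H(x^k)-H(x^{k-1})-\Delta^k\cdot\nabla H(x^{k-1}).$$

**Lemma 5 (The Fields are Brownian).** *We have $\mathbb E\rho^k=0$. The triples consisting of the type, the path $B_i$ and the spin $\sigma_i$ are independent samples from their test channels.*

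*Proof.* Condition on the values and gradients of $H$ at $x^0,\dots,x^{k-1}$, and on the encoder's own randomness up to step 2 of round $k$. This determines $x^k$.

Each query point is a function of earlier observations and independent randomness. So the conditional law of $H$ is the Gaussian law obtained by treating the query points as fixed. In particular, a linear functional of $H$ that is uncorrelated with all the observations keeps its unconditional law.

Differentiating (1) gives
$$\mathbb E\,\partial_vH(x)H(x')=N\sum_j\xi'(\langle x,x'\rangle_j)\langle v,x'\rangle_j,$$
$$\mathbb E\,\partial_vH(x)\partial_uH(x')=N\sum_j\Big[\xi'(\langle x,x'\rangle_j)\langle v,u\rangle_j+\xi''(\langle x,x'\rangle_j)\langle v,x'\rangle_j\langle x,u\rangle_j\Big].$$

Let $l<k$, and let $v$ be in the range of $\Pi^k$. Then $\langle v,x^l\rangle_j=0$. By (7), $\partial_vH(x^k)$ and $\partial_vH(x^{k-1})$ have the same covariance with $H(x^l)$ and with every $\partial_uH(x^l)$. Their difference is therefore uncorrelated with the observations.

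For $u$ and $v$ in the range of $\Pi^k$, the covariance of the two corresponding differences is
$$N\sum_j\big(\xi'(y^k_j)-\xi'(y^{k-1}_j)\big)\langle v,u\rangle_j=\sum_z(A^k_z-A^{k-1}_z)\,v_z\cdot u_z .$$
Hence, given the past, the increments (6) are independent over all spins, centered and Gaussian, with variance $A^k_z-A^{k-1}_z$. The schedule is deterministic, and the types and rounding coins are fresh. This proves the second assertion.

For the first, note that $\langle\Delta^k,x^l\rangle_j=0$ for $l<k$. By (7), $\rho^k$ is uncorrelated with $H(x^l)$. Its covariance with $\partial_uH(x^l)$ is
$$N\sum_j\xi'(y^l_j)\,\langle x^k-x^{k-1}-\Delta^k,u\rangle_j=0.$$
So its conditional mean is zero. ∎

Martingale increments are orthogonal on average, so step 2 changes them very little.

**Lemma 6 (The Correction is Small).** *At every position,*
$$\sum_k\big(\mathbb E|\Delta^k_z-D^k_z|^2\big)^{1/2}\le10\,\delta^{-2}.$$

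*Proof.* If $q_z$ does not rise in round $k$, both vectors vanish. Number the remaining rounds by $r$, and let $d_r\ge\delta$ be the rises. There are at most $1/\delta$ of them, and $\sum_rd_r=1$.

Let $v_r=D^r_z/\sqrt{Nd_r}$ and $e_r=\Delta^r_z/\sqrt{Nd_r}$. Write the Gram matrix of the $v_r$ as $I+R$. By Lemma 5 and the martingale property, each entry of $R$ is an average of $N$ independent centered variables. Since $|D^r_i|\le2$, these variables have variance at most $4/\delta$. The Frobenius norm thus satisfies
$$\mathbb E\|R\|^2\le\frac4{N\delta^3}.$$

We claim that $|v_r-e_r|\le5\|R\|$. If $\|R\|>1/2$, this follows from $|v_r|\le1+\|R\|$. Otherwise the $e_r$ are the Gram–Schmidt vectors of the $v_r$, and the projection $f$ of $v_r$ onto the earlier vectors satisfies $|f|^2\le2\|R\|^2$. Then
$$|v_r-e_r|\le2|f|+\big||v_r|-1\big|\le4\|R\|.$$

The sum in the lemma is therefore at most $10\,\delta^{-3/2}\sum_r\sqrt{d_r}\le10\,\delta^{-2}$. ∎

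**Lemma 7 (Energy and Entropy under the Test Channel).** *For a constant $C$ depending only on $p_0$,*
$$\mathbb E\,H(\sigma)\ge\sum_i\mathbb E[\sigma_iB_i(\tau_i)]-CL\sqrt{TwN}\,\delta^{-2},\qquad \mathrm{Ent}(\sigma\mid H)\ge\sum_i\mathbb E\,\eta(m_i).$$

*Proof.* We have $H(0)=0$ and $\nabla H(0)=0$. For $l<k$ we have $\Pi^l_z\Delta^k_z=\Delta^k_z$. Summing (6) over $l<k$ therefore gives
$$\Delta^k\cdot\nabla H(x^{k-1})=\sum_z\Delta^k_z\cdot B_z(A^{k-1}_z).$$
Since $\mathbb E\rho^k=0$,
$$\mathbb E\,H(x^K)=\sum_z\sum_k\mathbb E\big[\Delta^k_z\cdot B_z(A^{k-1}_z)\big].$$
By Lemma 6 and the Cauchy–Schwarz inequality, replacing $\Delta$ by $D$ changes this by at most $10L\sqrt{TN}\,\delta^{-2}$.

For a spin $i$ at position $z$, the increment $D^k_i$ is known at time $A^{k-1}_z$. Later increments of $B_i$ are independent of it. Hence
$$\sum_k\mathbb E\big[D^k_iB_i(A^{k-1}_z)\big]=\sum_k\mathbb E\big[D^k_iB_i(T)\big]=\mathbb E[\sigma_iB_i(T)]=\mathbb E[\sigma_iB_i(\tau_i)].$$

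It remains to pass from $x^K$ to $\sigma$. By the standard net argument, a Gaussian $p$-tensor on $\mathbb R^n$ has injective norm $O_p(\sqrt n)$ in $L^2$. So the Lipschitz constant of $G_n$ on the ball of radius $\sqrt n$ has $L^2$ norm at most $C\sqrt{Tn}$.

Both $\sigma_{[j]}$ and $x^K_{[j]}$ have length $\sqrt{wN}$. By Lemma 6, their distance has $L^2$ norm at most $10\sqrt w\,\delta^{-2}$. Summing over the windows gives
$$\mathbb E|H(\sigma)-H(x^K)|\le CL\sqrt{TwN}\,\delta^{-2}.$$

For the entropy, condition on $H$, the types and all auxiliary Gaussians. This can only lower the entropy. The state of the encoder is then a function of the spins rounded so far. The spins rounded in the next round are conditionally independent, with means $m_i$. The chain rule gives the claim. ∎

*Proof of Theorem 1:* By Lemmas 5 and 7, and up to the error in Lemma 7, each spin contributes the value of its test channel. This is $V$ outside the seed and $\log2$ inside it. Hence
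$$\mathcal V\ge V-\frac{Sw}L-C\sqrt{\frac{Tw}N}\,\delta^{-2}.$$
Insert (4), $\epsilon=7T/w$ and $\delta=7/(12w)$. ∎

## V. Coupling Does Not Change the Optimum

We use the standard Gaussian comparison [19], [23]. Suppose two centered Gaussian fields on a finite set have equal variances, and the first has pointwise smaller covariances. Add the same deterministic function to both. Then the first has the larger expected log-partition function and the larger expected maximum.

**Lemma 8 (Sandwich).** *Let $\xi$ be convex on $[-1,1]$. Then $F_N\le F^c\le F_{LN}$ and $E_N\le E^c\le E_{LN}$. The sequences $nF_n$ and $nE_n$ are nonnegative and superadditive.*

*Proof.* For two spin configurations put $R_z=\sigma_z\cdot\sigma'_z/N$. Jensen's inequality, applied twice, gives
$$LN\,\xi\Big(\frac1L\sum_zR_z\Big)\le N\sum_j\xi(\langle\sigma,\sigma'\rangle_j)\le N\sum_z\xi(R_z),$$
with equality when $\sigma=\sigma'$. These are the covariances of $G_{LN}$, of $H$, and of a sum of $L$ independent copies of $G_N$. The comparison gives the two sandwiches.

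Splitting $n$ spins into two groups gives superadditivity in the same way. Nonnegativity follows by averaging over $\sigma$. ∎

In particular, $E_\infty=\sup_nE_n$.

*Proof of Theorem 2:* Part (i) follows from Lemma 8 and Guerra's bound. Part (ii) follows from (i), Theorem 1 and (2).

For (iii), apply Theorem 1 to $\beta^2\xi$ and $\beta h$, where $\beta=\sqrt w$. This multiplies $\mathcal E$ by $\beta$ and multiplies $S$ by at most $\beta$. By Guerra's bound, the new Parisi value is at least $\beta E_n$ for every $n$, and hence at least $\beta E_\infty$. The entropy per spin is at most $\log2$. Thus
$$\frac{\mathbb E\,\mathcal E(\sigma)}M\ge E_\infty-\frac{\log2}\beta-C\Big(\frac{\beta S^2}w+\frac{Sw}L+\frac{Sw^{5/2}}{\sqrt N}\Big).$$
Since $\beta=\sqrt w$, this is the claim. ∎

## VI. Beyond the Coupled Model

An algorithm for the coupled model also gives a lower bound for the uncoupled one. The arguments of [3], [4] are asymptotic, as is the constructive proof for spherical spins in [26]. Ours has explicit error terms.

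**Theorem 9 (Polynomial Rate in the Parisi Formula).** *Let $\xi$ be convex on $[-1,1]$ and let $h\in\mathbb R$. There is a constant $C$, depending only on $\xi$ and $h$, such that for all $n$,*
$$0\le\mathcal P_*-F_n\le Cn^{-1/9},\qquad 0\le E_\infty-E_n\le Cn^{-1/15}.$$

*Proof.* The left inequalities are Guerra's bound and Lemma 8.

Take $w=\lfloor n^{1/9}\rfloor$, $L=w^2$ and $N=\lfloor n/L\rfloor$. Then $\mathsf e=O(n^{-1/9})$. By Lemma 8, (2) and Theorem 1,
$$F_n\ge\frac{LN}nF_{LN},\qquad F_{LN}\ge F^c\ge\mathcal P_*-\mathsf e .$$
Since $LN/n\ge1-L/n$, the first bound follows.

For the second, take $w=\lfloor n^{2/15}\rfloor$, $L=\lceil w^{3/2}\rceil$ and $N=\lfloor n/L\rfloor$. Argue in the same way, using Theorem 2(iii). ∎

We are not aware of an earlier polynomial bound that covers all convex mixtures, fields and temperatures. We do not claim that the exponents are sharp. For the Sherrington–Kirkpatrick model at low temperature, the expected correction is of order $n^{-2/3}$ [27].

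## VII. Complexity Versus Gap

Fix $\xi$ and $h$. To come within $g$ of $\mathcal P_*$, it suffices to take $w$, $L$ and $N$ of order $g^{-1}$, $g^{-2}$ and $g^{-7}$. The encoder then makes $O(g^{-3})$ gradient evaluations, and this number does not grow if $N$ is increased. For comparison, dynamic programming along the chain takes time exponential in $wN$.

The test channel is designed once, before the instance is seen. We have not bounded the cost of this design, or the cost of evaluating its posterior means, as a function of $g$. Both are independent of $N$.

## VIII. Discussion and Future Work

We have shown that spatial coupling removes the algorithmic gap of the mean-field Ising spin glass. The result does not give a better algorithm for an uncoupled instance. Theorem 2(ii) controls relative entropy per spin, which is weaker than sampling in total variation.

Theorem 1 holds for every mixture. Convexity enters only in Guerra's bound and Lemma 8. It would be interesting to develop the method for multi-species models without convexity, whose free energy was recently identified for centered Ising spins [28].

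The sparse problems of [15]–[17] are not covered. At bounded degree the fields are not Gaussian, and the exact independence of Lemma 5 is lost. Finding a substitute for that lemma is the main obstacle to treating coupled $K$-SAT and coupled generator-matrix codes in the same way.

## Appendix

*Proof of Lemma 3:* Consider only test channels whose rounding times are at most $T_*$. Choose a grid $0=u_0<\dots<u_I=T_*$ of mesh at most $\epsilon/6$. Let $V_*$ be the supremum of $V$ subject to
$$U(u_i)\ge\epsilon/2\qquad\text{for all }i.$$
Since $|U'|\le1$, these constraints imply $U\ge\epsilon/3$ on $[0,T_*]$. It therefore suffices to show that $V_*\ge\mathcal P_*-\epsilon/2$.

The attainable vectors $(V,U(u_0),\dots,U(u_I))$ form a bounded convex set, because channels can be mixed. The channel $\tau=0$, $m=0$ has $U(u_i)\ge\epsilon$, so it is strictly feasible. By Lagrange duality there are $\nu_i\ge0$ such that
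$$V_*=\sup\Big\{V+\frac12\sum_i\nu_i\big(U(u_i)-\epsilon/2\big)\Big\},$$
where the supremum is now unconstrained. Put $\gamma(t)=\sum_{u_i\le t}\nu_i$ and $\Gamma=\gamma(T_*)$. Then
$$V_*=\sup\Big\{V+\frac12\int_0^T\gamma(\varphi-\zeta)\Big\}-\frac{\Gamma\epsilon}4.\tag{8}$$

Let $\tau$ be the first time at which $\gamma\ge1$, and let $\tau=T_*$ if there is none. Define $\mu=\gamma$ on $[0,\tau)$ and $\mu=1$ on $[\tau,T]$. This is an admissible order parameter.

Let $\Phi$ solve (3). On $[\tau,T]$ the solution is $\log(2\cosh x)+(T-t)/2$. Put $\Psi=\Phi-(T-\tau)/2$, so that $\Psi(\tau,x)=\log(2\cosh x)$ and
$$\mathcal P(\mu)=\Psi(0,h)-\frac12\int_0^\tau\gamma\zeta+\frac12\int_\tau^T(1-\zeta).\tag{9}$$

By the Cole–Hopf formula, $\Psi$ is smooth in $x$, and its $x$-derivatives are bounded. So the equation
$$dX_t=\gamma(t)\,\Psi_x(t,X_t)\,dt+dB(t),\qquad X_0=h,$$
has a strong solution on $[0,\tau]$. Take $m=\tanh X_\tau$.

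By Itô's formula and (3), $\Psi_x(t,X_t)$ is a martingale ending at $m$. It therefore equals $\alpha(t)$ for $t<\tau$. Itô's formula also gives
$$\mathbb E\log(2\cosh X_\tau)=\Psi(0,h)+\frac12\int_0^\tau\gamma\varphi .$$
On the other hand, $\log(2\cosh X_\tau)=mX_\tau+\eta(m)$, and $\mathbb E[m\alpha(t)]=\varphi(t)$ for $t<\tau$. Substituting the equation for $X$ shows that the same expectation equals $V+\int_0^\tau\gamma\varphi$. Hence
$$V+\frac12\int_0^\tau\gamma\varphi=\Psi(0,h).$$
Since $\varphi=1$ from time $\tau$ on, combining this with (9) yields
$$V+\frac12\int_0^T\gamma(\varphi-\zeta)=\mathcal P(\mu)+\frac12\int_\tau^T(\gamma-1)(1-\zeta).$$

The last integral is at least $(\Gamma-1)\epsilon$. Indeed, its part over $[T_*,T]$ equals this quantity, and $\gamma\ge1$ on $[\tau,T_*)$.

Finally, $m$ is a limit in $L^2$ of $[-1,1]$-valued continuous functions of finitely many values of $B$ on $[0,\tau]$. Both $V$ and $\varphi$ converge along such an approximation. Thus (8) gives
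$$V_*\ge\mathcal P(\mu)+\frac{(\Gamma-1)\epsilon}2-\frac{\Gamma\epsilon}4\ge\mathcal P_*-\frac\epsilon2 .$$
This completes the proof. ∎
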